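\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title{\bf Finding the root of a preferential attachment graph by line-breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many vertices of an unlabelled preferential attachment graph, with $m\ge2$ edges per vertex, must be selected in order to include the first vertex with probability $1-\eps$. The answer undergoes a phase transition: it is logarithmic, squared logarithmic or polynomial in $1/\eps$, and in the first two phases we find the exact constant. For the Barab\'asi--Albert graph it is asymptotic to $\frac18\log^2(1/\eps)$ when $m=2$, and to an explicit multiple of $\log(1/\eps)$ when $m\ge3$. The best previous bound was $\eps^{-2/m+o(1)}$. The proofs use a line-breaking construction driven by an increasing Markov chain.
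\end{abstract}

\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

\section*{Introduction}

Preferential attachment graphs, popularized by Barab\'asi and Albert \cite{BA}, are a basic model for growing networks with heavy-tailed degrees. They depend on an integer $m\ge1$ and a real number $\delta>-m$. The graph $G_2$ consists of the vertices $1$ and $2$, joined by $m$ parallel edges. For $t\ge3$, we obtain $G_t$ from $G_{t-1}$ by adding a vertex $t$, which sends $m$ edges, one after the other, to $[t-1]=\{1,\dots,t-1\}$. Each edge picks its endpoint with probability proportional to its \emph{weight}, which is its current degree plus $\delta$. Parallel edges are kept. The case $\delta=0$ is the Barab\'asi--Albert graph. We refer to \cite{vdH} for background.

The \emph{root-finding problem} was formulated by Bubeck, Devroye and Lugosi \cite{BDL}. We are shown $G_n$ with its labels permuted uniformly at random, and must select at most $K$ vertices, in the hope of including the root, vertex $1$. Let $\err_n(K)$ be the least probability of failure, over all (possibly randomized) procedures. An observer of $G_n$ can simulate the next step of the growth, so $\err_n(K)$ is non-decreasing in $n$. We set
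\[
\err(K)=\lim_{n\to\infty}\err_n(K),\qquad K(\eps)=\min\{K:\err(K)\le\eps\}.
\]
The question is how fast $K(\eps)$ grows as $\eps\to0$.

For trees, this has been studied in depth. When $m=1$ and $\delta=0$, it was shown in \cite{BDL} that the order of $K(\eps)$ lies between $\eps^{-1}$ and $\eps^{-4}\log^2(1/\eps)$, and Contat, Curien, Lacroix, Lasalle and Rivoirard \cite{Eve} proved that $K(\eps)=\eps^{-1+o(1)}$. Crane and Xu \cite{CX} identified the optimal procedure for a class of trees, and Addario-Berry, Fontaine, Khanfir, Langevin and T\^etu \cite{ABFKLT} found the order of $\log K(\eps)$ for uniform attachment trees. Graphs with cycles are less well understood, since methods based on the sizes of subtrees no longer apply. Briend, Calvillo and Lugosi \cite{BCL} treat random recursive dags, and Devroye, Lugosi and Maitra \cite{DLM} treat trees observed with noise. For the graphs $G_n$ with $m\ge2$, the closest work is that of Banerjee and Huang \cite[Theorem 2.2]{BH}. They prove that, for $\delta\ge0$, the number of vertices of highest degree that one needs to select is
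\begin{equation}\label{eq:BH}
\eps^{-1/\gamma+o(1)},\qquad\text{where}\quad\gamma:=\frac{m(m+\delta)}{2m+\delta}.
\end{equation}
To our knowledge, this is the best available upper bound on $K(\eps)$, and the optimal order has not been determined for any $m\ge2$.

Our aim is to solve the problem for all $m\ge2$ and all $\delta>-m$. It turns out that $K(\eps)$ is exponentially smaller than (\ref{eq:BH}) throughout the range $\delta\ge0$, and that there is a phase transition at $\gamma=1$.

Our starting point is the construction of the stable trees by Goldschmidt and Haas \cite{GH}. They replace a growth rule with reinforcement by a Markov chain which cuts the half-line into pieces, and whose backward ratios are independent Beta variables. Weights become lengths, and reinforced choices become uniform ones. We use this idea in two ways. First, we control the set of plausible roots through its \emph{length}, which can be compared to an integral along the half-line. Second, the independence of the backward ratios separates the size of the root from the rest of the graph, and yields exact large deviation rates. The representation of $G_n$ which we need is not new: it is the P\'olya urn representation of Berger, Borgs, Chayes and Saberi \cite{BBCS}, rescaled. For the links between limiting degrees and chains of this type, see James \cite{James}, Pek\"oz, R\"ollin and Ross \cite{PRR} and S\'enizergues \cite{Sen}.

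In Section~\ref{sec:main}, we describe the chain, the construction and our algorithm, and state the main theorem. Section~\ref{sec:DE} is devoted to distributional estimates, and Section~\ref{sec:proofs} to the proof of the theorem. Section~\ref{sec:comp} interprets the three phases and lists what remains open.

\section{Main result}\label{sec:main}

From now on, $m\ge2$. We put
\[
b=m+\delta,\qquad c=2m+\delta,\qquad \chi=m/c,\qquad \rho=b/c=1-\chi,
\]
so that $\gamma=m\rho=b\chi$. The letters $a$ and $C$ stand for small and large positive constants, which may change from line to line. They may depend on $m$, $\delta$ and on other parameters declared to be fixed. We write $x^{\uparrow k}=x(x+1)\cdots(x+k-1)$.

\subsection{A Markov chain}

Let $\beta_t$, $t\ge2$, be independent, with
\[
\beta_t\sim\mathrm{Beta}(A_t,b),\qquad A_t=b(t-1)+m(t-2).
\]
Here $A_t$ is the total weight of $[t-1]$ in $G_t$, and $b$ is the weight of $t$. For $m=1$ and $b=1/(\alpha-1)$, these would be the Beta variables of \cite{GH}, up to a constant shift of the first parameter. Set $\xi_t=t(1-\beta_t)$.

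\begin{lem}\label{lem:chain}
$\mathrm{(i)}$ For $t\ge1$, the limit $M_t=\lim_n n^\rho\prod_{s=t+1}^n\beta_s$ exists in $(0,\infty)$ almost surely. For $t\ge2$, we have $M_{t-1}=\beta_tM_t$, and $(\beta_2,\dots,\beta_t)$ is independent of $(M_s,s\ge t)$.

$\mathrm{(ii)}$ For $t\ge2$ and $u>0$, we have $\P(|\log(M_t/t^\rho)|>u)\le Ce^{-at\min(u,u^2)}$.

$\mathrm{(iii)}$ For $t\ge2$, we have $\E[e^{b\xi_t/2}]\le2^b$.

$\mathrm{(iv)}$ For fixed $t\ge2$ and all $y>0$, we have $\P(\beta_2\cdots\beta_t\le y)\le Cy^b$ and $\P(M_2\le y)\le Cy^{2b}$.
\end{lem}

This is proved in Section~\ref{sec:chain}. By (i), $(M_t,t\ge1)$ is an increasing Markov chain. By (ii), $M_t\sim t^\rho$ almost surely and, for $x,\theta\ge2$, the event
\[
\cR(x,\theta)=\{\theta^{-1}t^\rho\le M_t\le\theta t^\rho\text{ for all }t\ge x\}
\]
satisfies
\begin{equation}\label{eq:reg}
\P(\cR(x,\theta)^c)\le C\theta^{-ax}.
\end{equation}

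\subsection{Line-breaking construction}

\begin{center}
\fbox{\begin{minipage}{0.87\textwidth}
\textsc{Line-breaking construction of the graph}
\begin{itemize}
\item Set $M_0=0$. Vertex $t$ owns the piece $(M_{t-1},M_t]$, of length $w_t=M_t-M_{t-1}$.
\item For each $t\ge2$, throw $m$ independent uniform points into $(0,M_{t-1}]$. For each point, draw an edge from $t$ to the owner of the piece in which it lands.
\end{itemize}
\end{minipage}}
\end{center}

Note that $w_1=\beta_2M_2$, and that $w_t=\xi_tM_t/t$ for $t\ge2$. In particular, $w_t\to0$ almost surely. Let $d_v(n)$ be the degree of $v$ in $G_n$.

\begin{prop}\label{prop:LB}
The graphs built in this way have the law of $(G_n,n\ge2)$. Moreover, $\max_{v\le n}|n^{-\chi}d_v(n)-cw_v|\to0$ almost surely.
\end{prop}

This is essentially contained in \cite{BBCS,vdH}; a short proof is included in Section~\ref{sec:chain}.

\subsection{Finding the root}

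Say that two vertices are \emph{tied} if they are joined by $m$ parallel edges. The \emph{core} $S_n$ is the set of vertices of $G_n$ which can be reached from $1$ along a path of ties. A vertex $t\ge2$ lies in the core if and only if it sends all of its edges to a single earlier vertex of the core. Hence $S_n=S\cap[n]$, where $S=\bigcup_nS_n$. Although its definition mentions the root, the core can be read off the unlabelled graph.

\begin{center}
\fbox{\begin{minipage}{0.87\textwidth}
\textsc{Root-finding algorithm}
\begin{enumerate}
\item Delete vertices one at a time, always choosing one whose degree in the remaining graph is $m$, until a single vertex is left.
\item In the original graph, find all vertices which can be reached from this one along a path of ties.
\item Among these, return the $K$ of highest degree (or all of them, if there are fewer than $K$).
\end{enumerate}
\end{minipage}}
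\end{center}

The algorithm runs in linear time and does not use $\delta$. We show in Lemma~\ref{lem:peel} that step 2 produces exactly $S_n$. Step 1 is the peeling procedure used in \cite{SMGS} to recover information on the order of arrival.

When $\gamma>1$, let $p_*$ be the solution in $(0,1)$ of
\begin{equation}\label{eq:pstar}
\int_0^{p}s^{-1/\gamma}(1-s)^{1/m-1}\,\dd s=b\,p^{-1/\gamma}(1-p)^{1/m},
\end{equation}
and let $\kappa=-\log(1-p_*)$. The solution exists and is unique, since the left-hand side increases from $0$ and the right-hand side decreases from $\infty$ to $0$.

\begin{thm}\label{thm:main}
Let $m\ge2$ and $\delta>-m$. The following hold as $K\to\infty$ and $\eps\to0$.

$\mathrm{(i)}$ If $\gamma>1$, then $\err(K)=e^{-(\kappa+o(1))K}$, and so
\[K(\eps)\sim\kappa^{-1}\log(1/\eps).\]

$\mathrm{(ii)}$ If $\gamma=1$, then $\err(K)=e^{-(2+o(1))\sqrt{bK}}$, and so
\[K(\eps)\sim\frac{\log^2(1/\eps)}{4(m+\delta)}.\]

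$\mathrm{(iii)}$ If $\gamma<1$, then $aK^{-\gamma/(1-\gamma)}\le\err(K)\le CK^{-\gamma/(1-\gamma)}$, and so $K(\eps)$ is of exact order
\[\eps^{-(1-\gamma)/\gamma}.\]

In each case, the same estimate holds for the limit superior, as $n\to\infty$, of the failure probability of the root-finding algorithm.
\end{thm}

\begin{rem}
The critical value $\gamma=1$ corresponds to $\delta=-m(m-2)/(m-1)$. For the Barab\'asi--Albert graph, $\gamma=m/2$. Thus $m=2$ is critical, with $K(\eps)\sim\frac18\log^2(1/\eps)$, and every $m\ge3$ falls under $\mathrm{(i)}$. For $m=3$, a numerical solution of (\ref{eq:pstar}) gives $1/\kappa\approx1.02$.
\end{rem}

\section{Distributional estimates}\label{sec:DE}

We first prove the two results above on the construction. We then compute the probability that many vertices send all of their edges into a given finite set, which is where the constants of Theorem~\ref{thm:main} come from.

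\subsection{More on the Markov chain}\label{sec:chain}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Let $\Psi$ be the digamma function. We have
\[
\E[\log\beta_s]=\Psi(A_s)-\Psi(A_s+b)=-\rho/s+O(s^{-2}).
\]
For $|q|\le A_s/2$, the second derivative of $q\mapsto\log\E[\beta_s^q]$ is $\Psi'(A_s+q)-\Psi'(A_s+b+q)=O(s^{-2})$. So $\zeta_s=\log\beta_s-\E[\log\beta_s]$ satisfies $\E[e^{q\zeta_s}]\le e^{Cq^2/s^2}$ for these $q$, and $\sum_s\zeta_s$ converges almost surely. This gives (i), together with
\[
\log(M_t/t^\rho)=\sum_{s>t}\zeta_s+O(1/t),
\]
where the error term is deterministic. As $A_s\ge bt$ for $s>t$, the Laplace transform of the sum is at most $e^{Cq^2/t}$ for $|q|\le bt/2$. Chernoff's bound, with $|q|$ a small multiple of $t\min(u,1)$, gives (ii).

Since $A_t+b\ge bt$, we have $\E[\xi_t^k]=t^kb^{\uparrow k}/(A_t+b)^{\uparrow k}\le b^{\uparrow k}/b^k$. Summing the exponential series gives (iii).

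For $s\ge3$, we have $A_s>2b$, so that $\E[\beta_s^{-2b}]<\infty$. The first bound in (iv) follows from $\P(\beta_2\le y)\le Cy^b$ by conditioning on $\beta_3,\dots,\beta_t$. By (ii), $\E[M_t^{-2b}]<\infty$ for $t$ large. The second bound follows, since $M_2=\beta_3\cdots\beta_tM_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LB}]
In the original model, choose the endpoint of an edge sent by $t$ in stages. Decide first between $t-1$ and $[t-2]$; in the latter case, decide between $t-2$ and $[t-3]$; and so on. The successive decisions between $s$ and $[s-1]$ are the draws from a P\'olya urn with initial weights $(b,A_s)$, and these urns are independent. By de Finetti's theorem, we may let each such decision favour $[s-1]$ with probability $\beta_s$, independently given $(\beta_s)$. The edge then ends at $v$ with probability $w_v/M_{t-1}$, as required.

Given the chain, $d_v(n)-m$ is a sum of independent Bernoulli variables, with mean $mw_v\sum_{\max(v,2)\le s<n}M_s^{-1}$. For fixed $v$, this is asymptotic to $cw_vn^\chi$. For all $v$, it is at most $w_vn^\chi$ times a finite random constant. As $w_v\to0$, the mean is $(cw_v+o(1))n^\chi$ uniformly in $v\le n$. Given the chain, a deviation of order $n^\chi$ has probability exponentially small in $n^\chi$. A union bound and the Borel--Cantelli lemma finish the proof.
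\end{proof}

\subsection{Two inequalities}

Suppose that $(I_t)$ are indicator variables adapted to a filtration $(\mathcal F_t)$, and that $q_t=\P(I_t=1\mid\mathcal F_{t-1})$. For $\vartheta>0$, the exponentials of the partial sums of $\vartheta I_t-(e^\vartheta-1)q_t$ form a supermartingale. Hence
\begin{equation}\label{eq:count}
\P\Big(\vartheta\sum_tI_t>(e^\vartheta-1)\sum_tq_t+u\Big)\le e^{-u},\qquad u>0.
\end{equation}

The next lemma compares a random variable to the geometric law of mean $r$, whose $k$th binomial moment is $r^k$. Its second part is an exponential Tauberian argument of a standard kind (compare \cite{Kas}).

\begin{lem}\label{lem:geom}
Fix $C_0$. Let $N$ be a non-negative integer-valued random variable and let $r>0$. Suppose that $\E\binom Nk\le C_0(k+1)^{C_0}r^k$ for all $k\ge0$.

$\mathrm{(i)}$ For all integers $u\ge0$, we have $\P(N\ge u)\le C_0(u+1)^{C_0+1}(1+1/r)^{-u}$.

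$\mathrm{(ii)}$ Consider a sequence of such pairs $(N,r)$, and integers $k\to\infty$, with $r\le k^2$ and $\E\binom Nk\ge e^{-o(k)}r^k$. Then, for fixed $\eta\in(0,1)$,
\[
\P\big(N\ge(1-\eta)k(1+r)\big)\ge(1+1/r)^{-(1+\eta+o(1))k(1+r)}.
\]
\end{lem}

\begin{proof}
Let $p=1/(1+r)$, so that
\begin{equation}\label{eq:bin}
\tbinom uk r^{-k}(1+1/r)^{-u}=\tbinom ukp^k(1-p)^{u-k}.
\end{equation}
For some $k\le u$, this is at least $1/(u+1)$. Then (i) follows from $\P(N\ge u)\le\E\binom Nk/\binom uk$.

For (ii), let $T$ be the time of the $(k+1)$th success in Bernoulli$(p)$ trials. Then $\P(T=u+1)$ is $p$ times (\ref{eq:bin}). Let $I$ be the interval with endpoints $(1\pm\eta)k(1+r)$. By Chernoff's bound, $\P(T-1\notin I)\le Ce^{-ak}$, uniformly in $r$. Each moment of $T$ is polynomially bounded in $k$. So (i) and the Cauchy--Schwarz inequality give, for large $k$,
\[
\sum_{u\notin I}\tbinom uk\P(N=u)\le C_0(1+r)r^k\,\E\big[T^{C_0+1};\,T-1\notin I\big]\le e^{-ak}r^k.
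\]
The sum over $u\in I$ is therefore at least $e^{-o(k)}r^k$. As (\ref{eq:bin}) is at most $1$, we obtain $\P(N\in I)\ge e^{-o(k)}(1+1/r)^{-(1+\eta)k(1+r)}$. The factor $e^{-o(k)}$ can be absorbed, because $(1+r)\log(1+1/r)\ge1$.
\end{proof}

\subsection{Attachments to a finite set}

For a set $F$ of vertices, let $N(F,n)$ be the number of $t\in\{3,\dots,n\}$ whose edges all end in $F$. For $j\ge2$, let $N_j(n)$ be the number of $t\in\{j+1,\dots,n\}$ whose edges all end in $[j]$. We allow $n=\infty$.

\begin{lem}\label{lem:dom}
If $F$ is deterministic and $|F|\le j$, then $N(F,n)$ is stochastically dominated by $j+N_j(n)$.
\end{lem}

\begin{proof}
Couple two copies of the original model, edge by edge, so that an edge which ends in $F$ in the first copy ends in $[j]$ in the second. For edges sent by $t\le j$, there is nothing to arrange. Afterwards, the weight of $F$ in the first copy is at most $bj$ plus the number of edges it has received from vertices $t\ge3$. By induction, this is at most the weight of $[j]$ in the second copy. The total weight is deterministic, so the coupling can be continued.
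\end{proof}

\begin{lem}\label{lem:mom}
For fixed $j\ge2$, uniformly in $k\ge1$ and $n\le\infty$,
\begin{equation}\label{eq:mom}
\E\binom{N_j(n)}k=(k+1)^{O(1)}\Big(\frac{\chi k}e\Big)^{\gamma k}\sum_{j\le s_1<\dots<s_k<n}\ \prod_{i=1}^k\big(s_i+\chi(k-i)\big)^{-\gamma}.
\end{equation}
\end{lem}

\begin{proof}
Given the chain, vertex $s+1$ sends all of its edges to $[j]$ with probability $(M_j/M_s)^m=(\beta_{j+1}\cdots\beta_s)^m$, independently for different $s\ge j$. Let $\ell_s=\#\{i:s_i\ge s\}$. The probability that the vertices $s_1+1,\dots,s_k+1$ all do so is
\[
\prod_{s>j}\E[\beta_s^{m\ell_s}]=\prod_{i=1}^k\ \prod_{s=j+1}^{s_i}\frac{\E[\beta_s^{m(k-i)+m}]}{\E[\beta_s^{m(k-i)}]}.
\]
Uniformly in $s\ge3$ and $q\ge0$,
\[
\log\frac{\E[\beta_s^{q+m}]}{\E[\beta_s^q]}=\log\frac{(A_s+q)^{\uparrow m}}{(A_s+b+q)^{\uparrow m}}=-\frac{\gamma}{s+q/c}+O\big((s+q)^{-2}\big).
\]
So the $i$th inner product equals
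\[
\Big(\frac{j+\chi(k-i)}{s_i+\chi(k-i)}\Big)^\gamma\exp\Big(O\Big(\frac1{k-i+1}\Big)\Big).
\]
By Stirling's formula, $\prod_i(j+\chi(k-i))=(k+1)^{O(1)}(\chi k/e)^k$. Summing over $s_1,\dots,s_k$ gives the result.
\end{proof}

\begin{prop}\label{prop:hub}
Set $r=(1-p_*)/p_*$ if $\gamma>1$, and $r=\chi\log n$ if $\gamma=1$.

$\mathrm{(i)}$ For fixed $j\ge2$, all integers $u\ge0$ and all $n\ge3$ (including $n=\infty$ if $\gamma>1$),
\[\P(N_j(n)\ge u)\le C(u+1)^C(1+1/r)^{-u}.\]

$\mathrm{(ii)}$ Let $n=\lceil K^{2\gamma/(\gamma-1)}\rceil$ if $\gamma>1$, and $n=\lceil e^{\sqrt{bK}}\rceil$ if $\gamma=1$. Then, as $K\to\infty$,
\[\P(N_2(n)\ge K)\ge(1+1/r)^{-(1+o(1))K}.\]
\end{prop}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:geom}. For (i), we need
\begin{equation}\label{eq:up}
\E\tbinom{N_j(n)}k\le C(k+1)^Cr^k\quad\text{for all }k\ge1.
\end{equation}
For (ii), fix $\eta\in(0,1/2)$ and take $k=\lceil K/((1-2\eta)(1+r))\rceil$. It is enough to find $k'\sim k$ such that
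\begin{equation}\label{eq:low}
\E\tbinom{N_2(n)}{k'}\ge e^{-o(k)}r^{k'},
\end{equation}
and then to let $\eta\to0$.

\textbf{The case $\gamma=1$.} The sum in (\ref{eq:mom}) is at most $(\sum_{2\le s<n}1/s)^k/k!\le(\log n)^k/k!$, which gives (\ref{eq:up}). For (\ref{eq:low}), take $k'=k$ and keep only the terms with $s_1\ge k^2$. For these, $s_i+\chi(k-i)\le(1+1/k)s_i$. So the sum is at least $e^{-1}(\log n-2\log k-2)^k/k!$. This suffices, because $\log k=o(\log n)$.

\textbf{The case $\gamma>1$.} Write $s_i=j+i-1+n_i$, with $0\le n_1\le\dots\le n_k$, and put
\[u_i=\chi k+\rho(i-1)+n_i.\]
Then $s_i+\chi(k-i)=u_i+j-1+\rho$. Since $u_i\ge\chi k$, we may replace the product in (\ref{eq:mom}) by $\prod_iu_i^{-\gamma}$, at the cost of a bounded factor.

We evaluate the sum by a change of measure. Define a decreasing function $u\mapsto p(u)\in(0,1)$ by
\[
u=Up^{-1/\gamma}(1-p)^{1/m},\qquad\text{that is,}\qquad p=(U/u)^\gamma(1-p)^\rho,
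\]
where $U$ is chosen so that $p(\chi k)=p_*$. Regarding $u$ as a function of $p$, equation (\ref{eq:pstar}) says that
\begin{equation}\label{eq:key}
\int_0^{p_*}\frac{u}{1-p}\,\dd p=b\chi k=\gamma k.
\end{equation}
Consider the walk started at $\chi k$ which, from position $u$, takes a \emph{short} step of length $\rho$ with probability $p(u)$, and a step of length $1$ otherwise. Its paths with exactly $k$ short steps correspond to the sequences $(n_i)$, the $i$th short step starting at $u_i$. The probability of such a path is
\begin{equation}\label{eq:path}
\prod_{i}(U/u_i)^\gamma\prod_{\text{all steps}}(1-p(u))^{\text{length of the step}}=e^{-J+O(1)}\prod_i(U/u_i)^\gamma,
\end{equation}
where $J=-\int_{\chi k}^\infty\log(1-p(u))\,\dd u$. Here we have compared the integral of a bounded monotone function to a Riemann sum with mesh at most $1$. Integration by parts and (\ref{eq:key}) give $J=\chi k\log(1-p_*)+\gamma k$. Also, $(\chi k/U)^\gamma=(1-p_*)^\rho/p_*$. Therefore
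\begin{equation}\label{eq:rate}
\Big(\frac{\chi k}{eU}\Big)^{\gamma k}e^J=\Big(\frac{1-p_*}{p_*}\Big)^k=r^k.
\end{equation}
The probabilities (\ref{eq:path}) sum to at most $1$, and (\ref{eq:up}) follows.

For (\ref{eq:low}), we show that the walk typically takes about $k$ short steps. The mean step length is $1-\chi p(u)$. Let $\phi=p/(1-\chi p)$. Differentiating the definition of $p$ and using (\ref{eq:key}), we get
\[
\frac{\dd u}{\dd p}=-\frac{u(1-\chi p)}{\gamma p(1-p)},\qquad\text{so that}\qquad\int_{\chi k}^\infty\phi(u)\,\dd u=k.
\]
Along any path, the sum over all steps of $\text{length}\times\phi(u)$ is thus $k+O(1)$. The variables $\1_{\{\text{short}\}}-\text{length}\times\phi(u)$ are martingale increments. Their conditional variances are at most $Cp(u)$, and so sum to $O(k)$. Hence the number of short steps is $k+O(\sqrt k)$ in $L^2$. Moreover, the probability that a short step starts beyond $n/2$ is at most $Ck^\gamma n^{1-\gamma}=o(1)$.

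It follows that there is $k'=k+O(\sqrt k)$ such that, with probability at least $a/\sqrt k$, the walk takes exactly $k'$ short steps, all starting before $n/2$. Formula (\ref{eq:path}) holds for these paths too, and each of them gives a term of (\ref{eq:mom}) with $k'$ in place of $k$. Replacing $\chi k$ by $\chi k'$ in the $u_i$ changes their product by a factor $e^{O(\sqrt k)}$. Replacing $(\chi k/(eU))^{\gamma k}$ by $(\chi k'/(eU))^{\gamma k'}$ has the same effect. Now (\ref{eq:rate}) yields (\ref{eq:low}).
\end{proof}

\section{Orderings, lengths and degrees}\label{sec:proofs}

We begin with the combinatorial facts which justify the algorithm and give a lower bound for every procedure (Section~\ref{sec:order}). We then bound the total length of the core (Section~\ref{sec:length}), and deduce that a large core is due to boundedly many long pieces (Section~\ref{sec:few}). Theorem~\ref{thm:main} is proved in Section~\ref{sec:end}.

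\subsection{Admissible orderings}\label{sec:order}

Call an ordering of the vertices of a multigraph \emph{admissible} if every vertex but the first has exactly $m$ edges to earlier vertices.

\begin{lem}\label{lem:peel}
Step 1 of the algorithm can always be completed, and step 2 produces $S_n$.
\end{lem}

\begin{proof}
We claim that the remaining graph always has an admissible ordering whose first vertex is in $S_n$. This is true initially. If it is true at some stage with at least two vertices, then the last vertex has degree $m$, so a deletion is possible. Let $v$ be the vertex deleted. If $v$ is not first, it has no edge to a later vertex, and its removal leaves an admissible ordering. If $v$ is first, it is tied to the second vertex and has no other edges. Its removal then leaves an admissible ordering which starts with the second vertex, and this vertex is in $S_n$. So the final survivor belongs to $S_n$.
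\end{proof}

Let
\[R=\#\{v\in S:w_v\ge w_1\}.\]
Since $w_v\to0$, Proposition~\ref{prop:LB} shows that, almost surely for large $n$, $d_v(n)\ge d_1(n)$ implies $w_v\ge w_1$. By Lemma~\ref{lem:peel},
\begin{equation}\label{eq:alg}
\err(K)\le\limsup_{n\to\infty}\P(\text{the algorithm fails on }G_n)\le\P(R>K).
\end{equation}

For the lower bound, we hide the root among the neighbours of vertex $2$, as was done for trees in \cite{BDL}. We also use the known fact that admissible orderings are equally likely (see \cite{LMS,CX} for closely related models). Let $H_n$ be the number of edges sent to $\{1,2\}$ by the vertices $3,\dots,n$.

\begin{lem}\label{lem:lower}
For all $n\ge3$ and $K'\ge K$,
\[
\err(K)\ge a\Big(1-\frac K{K'+1}\Big)\,\E\big[(1+H_n)^{-b};\,N_2(n)\ge K'\big].
\]
\end{lem}

\begin{proof}
Let $g$ be a multigraph on $[n]$ for which the natural ordering is admissible, with degrees $d_v$ and edge multiplicities $g_{uv}$. By the definition of the model, $\P(G_n=g)$ is equal to
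\[
\prod_vb^{\uparrow(d_v-m)}\prod_{u<v}\frac1{g_{uv}!}
\]
times a factor which does not depend on $g$. This expression is invariant under relabelling. So, given the observation, the probability that $v$ is the root is proportional to the number $\Omega(v)$ of admissible orderings which start at $v$. An optimal procedure selects the $K$ vertices with the largest values of $\Omega$, choosing uniformly at random among equal values.

Suppose that $N_2(n)\ge K'$, and that all $H_n$ edges end at $2$. Then vertex $1$ is adjacent only to $2$, and at least $K'$ other vertices $v$ are tied to $2$. An admissible ordering which starts at $1$ has $2$ in second place. In it, such a vertex $v$ has no earlier neighbour other than $2$. Exchanging the positions of $1$ and $v$ therefore gives an admissible ordering which starts at $v$. Hence $\Omega(v)\ge\Omega(1)$, and the optimal procedure selects $1$ with probability at most $K/(K'+1)$.

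Finally, $\beta_2$ is independent of $(H_n,N_2(n))$. Given these three variables, each of the $H_n$ edges ends at $2$ with probability $1-\beta_2$, independently. It remains to note that $\E[(1-\beta_2)^h]=b^{\uparrow h}/(2b)^{\uparrow h}\ge a(1+h)^{-b}$.
\end{proof}

\subsection{The length of the core}\label{sec:length}

The core may be infinite, but its length
\[\mu=\sum_{v\in S}w_v\]
is always well controlled. Given the chain and $G_{t-1}$, the probability that $t\in S$ is
\begin{equation}\label{eq:qt}
q_t=\sum_{v\in S_{t-1}}\Big(\frac{w_v}{M_{t-1}}\Big)^m.
\end{equation}

\begin{prop}\label{prop:length}
For all $u>0$, we have $\P(\mu>u\mid\beta_2)\le C\exp(-au^{1/\rho})$.
\end{prop}

\begin{proof}
Let $x\ge2$ be an integer and let $\ell=x^{-\chi}$. By Lemma~\ref{lem:chain}(iii), the independent variables $Y_t=(2\xi_t(x/t)^\chi-1)^+$, $t>x$, satisfy
\[
\E[e^{bY_t/8}]\le1+\E\big[e^{b\xi_t/4};\,\xi_t>(t/x)^\chi/2\big]\le1+Ce^{-a(t/x)^\chi}.
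\]
Thus $\E\exp(\frac b8\sum_{t>x}Y_t)\le e^{Cx}$, and $\P(\sum_{t>x}Y_t>C_1x)\le e^{-x}$ for a suitable constant $C_1$. Let
\[E=\cR(x,2)\cap\Big\{\sum_{t>x}Y_t\le C_1x\Big\}.\]
This event is independent of $\beta_2$, and $\P(E^c)\le Ce^{-ax}$. On $E$, we have $w_t\le2\xi_tt^{-\chi}$ for $t>x$, so that
\[
\sum_{t>x}(w_t-\ell)^+\le C_1x^\rho\qquad\text{and}\qquad w_*:=\max_{v\ge1}w_v\le Cx^\rho.
\]

Now condition on the whole chain, and suppose that $E$ holds. For $t\ge x$, let
\[
\nu_t=M_x+C_1x^\rho+\sum_{v\in S,\ x<v\le t}\min(w_v,\ell),
\]
which is at least the length of $S_t$. By (\ref{eq:qt}), $q_t\le w_*^{m-1}\nu_{t-1}/M_{t-1}^m$. For $0\le\lambda\le1/\ell$ and $t>x$, it follows that
\[
\E[e^{\lambda\nu_t}\mid G_{t-1}]\le\exp(\lambda\nu_{t-1}+2\lambda w_tq_t)\le\exp\big(\lambda(1+h_t)\nu_{t-1}\big),
\]
where $h_t=2w_*^{m-1}w_t/M_{t-1}^m$. We have $M_t\le8M_{t-1}$ for $t>x$, and the pieces tile the half-line. Since $m\ge2$,
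\[
\sum_{t>x}h_t\le Cw_*^{m-1}\int_{M_x}^\infty\frac{\dd y}{y^m}\le C_2
\]
for a constant $C_2$ which does not depend on $x$. Start from $\lambda=e^{-C_2}/\ell$ at an arbitrary time, and iterate backwards. The successive values of $\lambda$ never exceed $1/\ell$. By monotone convergence,
\[
\E[\exp(e^{-C_2}\mu/\ell)]\le\exp(\nu_x/\ell)\le e^{Cx}.
\]
So, on $E$, the conditional probability that $\mu>Cx^\rho$ is at most $e^{-x}$, for $C$ large. Altogether, $\P(\mu>Cx^\rho\mid\beta_2)\le Ce^{-ax}$ for every integer $x\ge2$.
\end{proof}

\subsection{Reduction to a few long pieces}\label{sec:few}

\begin{prop}\label{prop:few}
Let $\gamma\ge1$, and fix $A>0$ and $\eta\in(0,1/2)$. If $\gamma>1$, set $x=K$ and $n_K=\infty$. If $\gamma=1$, set $x=\sqrt K$ and $n_K=\lfloor e^{Ax}\rfloor$. There is an integer $j\ge2$ such that, for large $K$, the following hold outside an event of probability at most $Ce^{-Ax}$.

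$\mathrm{(a)}$ For all $t\ge\eta K$, we have $w_t\le K^3t^{-(1-\eta)\chi}$.

$\mathrm{(b)}$ There is a set $F$ of at most $j$ vertices, all with labels at most $K^{6/\chi}$, such that $|S_n|\le N(F,n)+3\eta K$ for all $n\le n_K$.
\end{prop}

\begin{proof}
By (\ref{eq:reg}) and Proposition~\ref{prop:length}, we can fix $\theta$ and $C_3$ so that $\cR(\eta K,\theta)$ and $\{\mu\le C_3x^\rho\}$ each fail with probability at most $Ce^{-Ax}$. By Lemma~\ref{lem:chain}(iii), we have $\xi_t\le K^2+t^{\eta\chi}$ for all $t$, except with probability $Ce^{-aK^2}$. On these three events, (a) holds for large $K$.

Let $\lambda>0$ be a small constant, and let $F=\{v\in S:w_v>\lambda x^\rho\}$. On the same events, $|F|\le C_3/\lambda$. By (a), the elements of $F$ are at most $K^{6/\chi}$, for large $K$. Let $I_t$ indicate that $t$ sends all of its edges to a single vertex of $S\setminus F$, and let $q'_t$ be the probability of this, given the chain and $G_{t-1}$. Then $q_t'\le(\lambda x^\rho)^{m-1}\mu/M_{t-1}^m$, and so
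\[
\sum_{\eta K+1<t\le n_K}q_t'\le\lambda^{m-1}C_3\theta^m\,x^\gamma\sum_{\eta K\le s<n_K}s^{-\gamma}\le\lambda^{m-1}CK.
\]
The last inequality holds in both cases, with $C$ independent of $\lambda$. Put $\vartheta=(A+1)/\eta$, and choose $\lambda$ so that $\lambda^{m-1}C\le e^{-\vartheta}$. By (\ref{eq:count}), outside a further event of probability $e^{-AK}$, the sum of the $I_t$ over the same range is at most $\eta K$. Every vertex $t>\eta K+1$ of the core either has $I_t=1$ or sends all of its edges to $F$. This proves (b), with $j=\lceil C_3/\lambda\rceil+1$.
\end{proof}

\subsection{Proof of the main result}\label{sec:end}

By (\ref{eq:alg}), it suffices to bound $\P(R>K)$ from above and $\err(K)$ from below. The statements about $K(\eps)$ then follow by inversion.

\begin{proof}[Proof of Theorem~\ref{thm:main}$\mathrm{(i)}$]
Here $1+1/r=e^\kappa$. Apply Proposition~\ref{prop:few} with $A=\kappa$ and $\eta$ small. There are at most $K^C$ possible sets $F$. By a union bound, Lemma~\ref{lem:dom} and Proposition~\ref{prop:hub}(i),
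\begin{equation}\label{eq:Stail}
\P(|S|>K)\le Ce^{-\kappa K}+K^C\,\P\big(N_j(\infty)\ge(1-4\eta)K\big)\le K^Ce^{-(1-4\eta)\kappa K}
\end{equation}
for large $K$. As $R\le|S|$ and $\eta$ is arbitrary, the upper bound follows.

For the lower bound, use Lemma~\ref{lem:lower} with $K'=K$ and with $n$ as in Proposition~\ref{prop:hub}(ii). Since $H_n\le mn\le K^C$, we obtain $\err(K)\ge K^{-C}e^{-(\kappa+o(1))K}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$\mathrm{(ii)}$]
Here $b\chi=1$. Let $x=\sqrt K$ and $A=3\sqrt b$, and fix a small $\eta>0$. By Lemma~\ref{lem:chain}(ii), we can fix $i$ so large that $\P(M_i<e^{-\eta x})\le Ce^{-Ax}$. Write $w_1=BM_i$, where $B=\beta_2\cdots\beta_i$, and let
\[
V=\Big\lceil\frac{2\eta x+\log(1/B)}{(1-\eta)\chi}\Big\rceil.
\]
Lemma~\ref{lem:chain}(iv) gives
\begin{equation}\label{eq:V}
\P(V\ge v)\le C\exp\big(-(1-\eta)v+2\eta bx\big).
\end{equation}
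In particular, $\P(V>Ax)\le Ce^{-2\sqrt b\,x}$ if $\eta$ is small enough.

Suppose that $M_i\ge e^{-\eta x}$, that $V\le Ax$, and that (a) and (b) of Proposition~\ref{prop:few} hold. By (a), for large $K$, every $t$ with $w_t\ge w_1$ is at most $e^V$. So $R>K$ implies that
\begin{equation}\label{eq:event}
N\big(F\cup[i],\lfloor e^V\rfloor\big)>(1-3\eta)K
\end{equation}
for one of at most $K^C$ deterministic sets $F$, each of size at most $j$.

For each such $F$, the process $N(F\cup[i],\cdot)$ is a function of $(M_t,t\ge i)$ and of the relative positions of the uniform points. It is therefore \emph{independent} of $B$, and hence of $V$. Note that $V\ge2\eta x$. By Lemma~\ref{lem:dom} and Proposition~\ref{prop:hub}(i), the probability of (\ref{eq:event}) given $V=v$ is at most
\[
K^C(1+b/v)^{-(1-4\eta)K}\le K^Ce^{-(1-5\eta)bK/v}
\]
for large $K$. We combine this with (\ref{eq:V}), sum over $v\le Ax$, and use $v+bK/v\ge2\sqrt b\,x$. The result is
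\[
\P(R>K)\le K^C\exp\big(-2(1-5\eta)\sqrt b\,x+2\eta bx\big).
\]
Letting $\eta\to0$ gives the upper bound.

For the lower bound, take $n=\lceil e^{\sqrt{bK}}\rceil$. On $\cR(K,2)$, the expectation of $H_n$ given the chain is at most
\[mK+m\sum_{K\le s<n}M_K/M_s\le CKn^\chi.\]
By (\ref{eq:reg}) and (\ref{eq:count}), $\P(H_n>K^2n^\chi)\le Ce^{-aK}$. Lemma~\ref{lem:lower} and Proposition~\ref{prop:hub}(ii) now give
\[
\err(K)\ge K^{-C}n^{-1}\big(e^{-(1+o(1))bK/\log n}-Ce^{-aK}\big)=e^{-(2+o(1))\sqrt{bK}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$\mathrm{(iii)}$]
Let $\sigma=(1-\gamma)/\chi$, and let $Q(y)=\#\{v\in S:w_v\ge y\}$, so that $R=Q(w_1)$. We first show that, for every fixed $k>0$,
\begin{equation}\label{eq:Q}
\E[Q(y)^k\mid\beta_2]\le Cy^{-\sigma k},\qquad0<y\le1.
\end{equation}
By Jensen's inequality, we may assume that $k\ge1$. Let $X$ be the least integer $x\ge2$ for which $\cR(x,2)$ holds. It is independent of $\beta_2$ and has an exponential tail. For $t>X$, we have $q_t\le C\mu^mt^{-\gamma}$ and $w_t\le2\xi_tt^{-\chi}$. Apply (\ref{eq:count}) with $\vartheta=1$, conditionally on the chain, to the indicators of $\{t\in S,\ w_t\ge y\}$ for $t>X$. This gives
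\[
Q(y)\le X+\Xi+C\mu^m\sum_{t\ge3}t^{-\gamma}\1_{\{\xi_t\ge yt^\chi/2\}},
\]
where $\Xi\ge0$ and $\P(\Xi>u\mid\beta_2)\le e^{-u}$. The last sum is independent of $\beta_2$. By Minkowski's inequality and Lemma~\ref{lem:chain}(iii), its $L^{2k}$ norm is at most $C\sum_tt^{-\gamma}e^{-ayt^\chi}\le Cy^{-\sigma}$. Proposition~\ref{prop:length} and the Cauchy--Schwarz inequality now give (\ref{eq:Q}).

Take $k=3b/(2\sigma)$. If $2^{-l-1}<\min(M_2,1)\le2^{-l}$, then $R\le Q(2^{-l-1}\beta_2)$. Recall that $M_2$ is independent of $\beta_2$. By H\"older's inequality with exponents $6/5$ and $6$, Lemma~\ref{lem:chain}(iv) and (\ref{eq:Q}),
\[
\E[R^k\mid\beta_2]\le C\sum_{l\ge0}2^{-5bl/3}\,(2^{-l}\beta_2)^{-3b/2}\le C\beta_2^{-3b/2}.
\]
Since $\P(\beta_2\le y)\le Cy^b$, we deduce that
\[
\P(R>K)\le\E\Big[\min\Big(1,\,C\big(K^{-1/\sigma}/\beta_2\big)^{3b/2}\Big)\Big]\le CK^{-b/\sigma}=CK^{-\gamma/(1-\gamma)}.
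\]

For the lower bound, fix $\theta$ with $\P(\cR(2,\theta))\ge1/2$, and condition on a chain in this event. Then $N_2(n)$ is a sum of independent Bernoulli variables, with mean at least $an^{1-\gamma}$, and $H_n$ has mean at most $Cn^\chi$. Take $n$ to be a large constant times $K^{1/(1-\gamma)}$. By the inequalities of Chebyshev and Markov, we have both $N_2(n)\ge2K$ and $H_n\le Cn^\chi$ with conditional probability at least $1/2$. Lemma~\ref{lem:lower}, with $K'=2K$, gives $\err(K)\ge an^{-\gamma}\ge aK^{-\gamma/(1-\gamma)}$.
\end{proof}

\section{Complements and connections}\label{sec:comp}

\subsection{The three phases}

The following informal picture explains why a single parameter governs the answer. The exponent $\gamma$ arises in two different ways. The root receives no new edge before time $n$ with probability of order $n^{-b\chi}=n^{-\gamma}$, in which case it looks like a vertex born at about time $n$. On the other hand, vertex $t$ joins the core with probability of order $t^{-m\rho}=t^{-\gamma}$.

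A ranking of all vertices by degree must get past about $n$ competitors in order to reach such a root, which leads to (\ref{eq:BH}). Inside the core, there are only about $\sum_{t\le n}t^{-\gamma}$ of them. For $\gamma<1$, this gives the exponent in Theorem~\ref{thm:main}(iii). For $\gamma>1$ the sum converges, and the root can only be hidden by an unusually large core. At $\gamma=1$, an unusually short first piece and an unusually long second piece share the cost equally.

When $\gamma>1$, the bound (\ref{eq:Stail}) and the inequality $\err(K)\le\P(|S|>K)$ together prove that
\[\P(|S|>K)=e^{-(\kappa+o(1))K}.\]
So, in this phase, returning \emph{any} $K$ vertices of the core achieves the optimal rate.

\subsection{What remains open}

For $\gamma<1$, we have determined $K(\eps)$ only up to a constant factor. Finding the constant seems to require the asymptotics of the numbers $\Omega(v)$, which count linear extensions of a random partial order and have no evident product formula when $m\ge2$.

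Our results concern the multigraph $G_n$, which is the model studied in \cite{BBCS,BH}, and the algorithm makes essential use of its parallel edges. If multiplicities are erased before the graph is observed, then the lower bounds on $\err(K)$ in Theorem~\ref{thm:main} still hold, because the observer has less information. Our upper bounds do not apply to that problem, nor to models in which each new vertex must choose $m$ distinct neighbours.

\end{document}
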